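\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\p}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rb}{\overline{\mathbb{R}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sa}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Reconstruction of functions from their\\ reparametrization invariant norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Frosini and Landi proved that a piecewise monotone $C^1$-function with compact support can be reconstructed from its standard reparametrization invariant norms (RPI-norms), up to sign, reparametrization and an arbitrarily small error in total variation. We prove this for every function in their space $AS^1(\R)$, and we extend it to continuous functions, with the error measured in the uniform norm. Our main result is a sharp quantitative version: if two functions have total variation at most $V$ and their normalized standard norms differ by at most $\eta$, then their natural pseudo-distance, up to sign, is at most $30V^{2/3}\eta^{1/3}$. Only the constant can be improved. We also characterize the suprema of standard RPI-norms, and we show that reconstruction is possible on the circle, while in dimension at least two an RPI-norm sees only the maximum and the minimum of a function.
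\end{abstract}

\section{Introduction}

Two real functions on a manifold may be regarded as having the same shape when they differ by a reparametrization. The \emph{natural pseudo-distance} $\sigma(\p,\chi)=\inf_h\max|\p\circ h-\chi|$ measures how far they are from having the same shape (cf.~\cite{DF}); on an interval it is the Fr\'echet distance. A norm that is invariant under reparametrization, or \emph{RPI-norm}, gives a numerical invariant of shape, and one would like to know how much these invariants remember.

Frosini and Landi \cite{FL} studied this question on the space $AS^1(\R)$ of $C^1$-functions that vanish near $-\infty$ and are constant near $+\infty$. They singled out the \emph{standard} RPI-norms, the basic examples of which are
\begin{equation}\label{std}
\|\p\|_m=\max_{t_0\le\dots\le t_k}\Big|\sum_{j=0}^k m_j\,\p(t_j)\Big|,\qquad m\in\R^{k+1}\setminus\{0\}.
\end{equation}
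Their main theorem \cite[Theorem 5.8]{FL} concerns functions that are piecewise monotone and have compact support. The standard norms determine such a function up to sign, reparametrization and an arbitrarily small error in total variation, and hence they determine all its RPI-norms.

In \cite[Section 6]{FL} they point out these two restrictions, and ask for extensions to less regular functions, to $\R^n$ and to closed manifolds. They also ask whether every RPI-norm is a supremum of standard ones. Baggio \cite{Ba} gave a negative answer to the last question and exhibited a class of norms that are such suprema. Reconstruction from a different invariant, persistent homology, was later obtained for generic plane curves \cite{FL2}, and ordered maxima like (\ref{std}) have reappeared in the analysis of time series \cite{DET}. We know of no earlier extension of the reconstruction theorem of \cite{FL}, and of no quantitative form of it.

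\subsection{The results and the main ideas}

We prove the following statements.
\begin{enumerate}
\item The conclusions of the reconstruction theorem of \cite{FL} hold for every $\p\in AS^1(\R)$. With the error measured in the uniform norm, reconstruction is possible for every continuous function on $[-\infty,+\infty]$ that vanishes at $-\infty$ (Theorem~\ref{RT}).
\item Let $d(\p,\chi)$ be the supremum of $|\,\|\p\|_m-\|\chi\|_m|$ for $\sum|m_j|\le1$. If both functions have total variation at most $V$, then
\[
d(\p,\chi)\le\min_\pm\sigma(\p,\pm\chi)\le 30\,V^{2/3}d(\p,\chi)^{1/3}.
\]
The upper bound is optimal up to the constant, even for the functions considered in \cite{FL} (Theorem~\ref{ST}).
\item On $C^1_c(\R)$ every RPI-norm is a supremum of standard ones. On $AS^1(\R)$ this holds exactly for the norms that cannot decrease when a function is continued to the right (Theorem~\ref{DT}).
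\item Reconstruction is possible on the circle (Theorem~\ref{circle}). On $\R^n$ and on closed connected manifolds of dimension $n\ge2$, every RPI-norm of $\p$ depends only on $\min\p$ and $\max\p$ (Theorem~\ref{high}).
\end{enumerate}

From \cite{FL} we take the idea of recovering values of $\p$ by differentiating $\|\p\|_m$ with respect to the weights. A general function has infinitely many oscillations, so we recover only those larger than a threshold $\delta$. They form a finite \emph{skeleton}, which attains the truncated variation of $\p$ (cf.~\cite{Lo}). For a constant threshold the structure of the skeleton is essentially known: it is a variant of the signatures in \cite{DKS} and of the optimal partitions in \cite{Du}. The Rigidity Lemma~\ref{rigid} shows that the standard norms can read it off.

The sharp exponent requires another idea. We let the threshold depend on the height, through a concave function with a corner at one chosen value of the skeleton. The standard norms still control the resulting functional, and the corner makes it react to first order when that value is displaced.

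Section~\ref{prel} fixes the notations and Section~\ref{skel} studies skeletons. The four statements above are proved in Sections~\ref{rec}--\ref{man}. Section~\ref{OP} lists some open problems.

\section{RPI-norms: definitions and preliminary facts}\label{prel}

\subsection{Notations and basic definitions}

We set $\Rb=[-\infty,+\infty]$ and denote by $AS^0(\R)$ the space of continuous functions $\p:\Rb\to\R$ with $\p(-\infty)=0$. The subspace $AS^1(\R)$ consists of the $C^1$-functions whose derivative has compact support. We write $V_\p$ for the total variation of $\p$, and $D^1_+(\R)$ for the group of increasing $C^1$-diffeomorphisms of $\R$. An \emph{RPI-norm} is a norm on $AS^1(\R)$ with $\|\p\circ h\|=\|\p\|$ for all $h\in D^1_+(\R)$. Each nonzero $\psi\in AS^1(\R)$ defines the \emph{standard RPI-norm}
\[
\|\p\|_{[\psi]}=\sup_{h\in D^1_+(\R)}\Big|\int_{\R}\p(-t)\,(\psi\circ h)'(t)\,dt\Big|.
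\]
We fix the function $S\in AS^1(\R)$ with $S'(t)=\max\{1-|t|,0\}$, which rises from $0$ to $1$. We shall use two results of \cite{FL}.
\begin{description}
\item[(F1)] (Bounding Lemma 2.9.) Every RPI-norm satisfies $\|\p\|\le V_\p\,\|S\|$.
\item[(F2)] (Theorem 4.9 and Remark 4.18.) Let $m_i$ be the increments of $\psi$ on the components $J_i$ of $\{\psi'\ne0\}$. Then $\|\p\|_{[\psi]}=\sup|\sum_i m_i\p(t_i)|$, where the points satisfy $t_i\ge t_j$ whenever $J_i$ precedes $J_j$. Each norm (\ref{std}) equals $\|\cdot\|_{[\psi]}$ for some $\psi$ with $V_\psi=|m|_1$.
\end{description}
Here $|\cdot|_1$ and $|\cdot|_\infty$ are the usual norms of vectors, and the points in (\ref{std}) range over $\Rb$. The standard norms make sense on $AS^0(\R)$, and (F2) remains true there by uniform approximation. Truncating the series in (F2), we see that
\[
d(\p,\chi):=\sup_{|m|_1\le1}\big|\,\|\p\|_m-\|\chi\|_m\big|=\sup_{V_\psi\le1}\big|\,\|\p\|_{[\psi]}-\|\chi\|_{[\psi]}\big|,
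\]
where $m$ has arbitrary length. We shall compare $d$ with the pseudo-distances
\[
\sigma(\p,\chi)=\inf_{h\in D^1_+(\R)}\max|\p\circ h-\chi|,\qquad
\sigma_V(\p,\chi)=\inf_{h\in D^1_+(\R)}V_{\p\circ h-\chi}.
\]
By approximation, $\sigma$ does not change if all increasing homeomorphisms are allowed. No norm distinguishes $\chi$ from $-\chi$, so we set $\sigma^\pm(\p,\chi)=\min\{\sigma(\p,\chi),\sigma(\p,-\chi)\}$, and define $\sigma_V^\pm$ likewise. Formula (\ref{std}) gives $d\le\sigma^\pm$.

\subsection{Two elementary lemmas}

For $x=(x_0,\dots,x_k)$ we consider the piecewise polynomial function
\[
P_x(t)=x_0S(t)+\sum_{j=1}^k(x_j-x_{j-1})\,S(t-2j).
\]
It depends linearly on $x$, and $\max|P_x|=|x|_\infty$. We say that $\p\in AS^0(\R)$ \emph{runs through} $x$ if there are points $t_0\le\dots\le t_k$ with $\p(t_j)=x_j$, such that $\p$ is monotone on $[-\infty,t_0]$ and on each $[t_{j-1},t_j]$, and constant on $[t_k,+\infty]$. The next lemma is a version of \cite[Proposition 2.16]{FL}.

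\begin{lem}\label{model}
If $\p$ runs through $x$, then $\sigma(\p,P_x)=0$. If also $\p\in AS^1(\R)$, then $\sigma_V(\p,P_x)=0$.
\end{lem}

\begin{proof}
We may assume $x\ne0$. In the $C^1$ case we work on a bounded interval containing the supports of both derivatives. The domains of $\p$ and $P_x$ split into corresponding intervals on which the two functions are monotone and nonconstant, with the same end values. On each interval replace the function $f\in\{\p,P_x\}$ by $(1-\eps)f+\eps\ell$, where $\ell$ is continuous and strictly monotone with the same end values, and is affine in the $C^1$ case. This changes $f$ by at most $2\eps V_f$ in total variation. The two new functions differ by an increasing homeomorphism $h$, so $V_{\p\circ h-P_x}\le4\eps V_\p$. This proves the first claim.

In the $C^1$ case $h$ is piecewise $C^1$ with positive one-sided derivatives. We extend it by translations and round off its corners on short intervals, keeping its derivative positive and bounded. This changes $\p\circ h$ arbitrarily little in total variation.
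\end{proof}

The set of \emph{samples} of $\p$ is the compact symmetric set
\[
\Sa_k(\p)=\{\pm(\p(t_0),\dots,\p(t_k)) : t_0\le\dots\le t_k\}\subset\R^{k+1}.
\]
Its support function is $m\mapsto\|\p\|_m$.

\begin{lem}[\textbf{Transfer Lemma}]\label{transfer}
Let $\Phi:\R^{k+1}\to\R$ be convex and $L$-Lipschitz with respect to $|\cdot|_\infty$. For every $x\in\Sa_k(\p)$ there is $z\in\Sa_k(\chi)$ with $\Phi(z)\ge\Phi(x)-L\,d(\p,\chi)$.
\end{lem}

\begin{proof}
A subgradient $m$ of $\Phi$ at $x$ has $|m|_1\le L$. If $z$ maximizes $m\cdot z$ on $\Sa_k(\chi)$, then $\Phi(z)-\Phi(x)\ge m\cdot z-m\cdot x\ge\|\chi\|_m-\|\p\|_m$.
\end{proof}

\section{Skeletons of continuous functions}\label{skel}

In this section we extract from a continuous function the finite sequence of its large oscillations. Until Lemma~\ref{approx}, $\p$ is any continuous function on $\Rb$.

\subsection{The functional $T_\kappa$}

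A \emph{penalty} is a $\frac12$-Lipschitz function $\kappa:\R\to\R$ that is positive on the range of $\p$. We set
\[
\omega(a,b)=|a-b|-\kappa(a)-\kappa(b).
\]
This number strictly increases when the interval with endpoints $a,b$ is enlarged. A pair of points $s\le s'$ has \emph{score} $\omega(\p(s),\p(s'))$. The pair is \emph{large} if its score is positive, and then its \emph{direction} is the sign of $\p(s')-\p(s)$. A \emph{family} is a finite, possibly empty, sequence of pairs with $s_1\le s_1'\le s_2\le s_2'\le\cdots$. Its score is the sum of the scores of its pairs.

By uniform continuity, the number of large pairs in a family is bounded. The other pairs can be discarded, so by compactness there is a family of maximal score. We denote this score by $T_\kappa(\p)$.

\begin{defn}
Suppose $T_\kappa(\p)>0$, and let $k$ be the least number of pairs in a family of maximal score. A \emph{$\kappa$-skeleton} of $\p$ is a sequence $t_0<\dots<t_k$ such that the pairs $(t_{j-1},t_j)$ form such a family. We call $k$ its \emph{length} and $x_j=\p(t_j)$ its \emph{values}.
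\end{defn}

By minimality, all the pairs $(t_{j-1},t_j)$ are large. We denote their directions by $e_j$, and set $e_0=-e_1$, $t_{-1}=-\infty$, $t_{k+1}=+\infty$. The points $t_1,\dots,t_{k-1}$ divide $\Rb$ into closed intervals $I_1,\dots,I_k$, the \emph{pieces} of the skeleton. Thus $I_1$ extends to $-\infty$ and $I_k$ to $+\infty$. We set $I_0=I_{k+1}=\emptyset$.

\begin{lem}\label{structure}
If $T_\kappa(\p)>0$, a $\kappa$-skeleton exists. The directions of any $\kappa$-skeleton alternate, and:
\begin{description}
\item[i)] there is no large pair in $[-\infty,t_0]$ or in $[t_k,+\infty]$;
\item[ii)] $\p(I_j)$ is the interval with endpoints $x_{j-1},x_j$; in particular, $e_j\p\le e_jx_j$ on $I_j\cup I_{j+1}\supseteq[t_{j-1},t_{j+1}]$ for $0\le j\le k$;
\item[iii)] every large pair in $I_j$ has direction $e_j$.
\end{description}
\end{lem}

\begin{proof}
Take any family of maximal score with $k$ pairs. Suppose that two consecutive pairs have the same direction, say with values $a<b$ and $a'<b'$. Then $\omega(b,a')\le0$, since the pair between them can be added to the family. The inequality
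\[
\omega(a,b')\ge\omega(a,b)+\omega(a',b')-\omega(b,a')
\]
shows that the two pairs can be merged without loss, against the minimality of $k$. Hence the directions $e_j$ alternate. For $j=1,\dots,k-1$ in turn, replace $s_j'$ and $s_{j+1}$ by a maximum point of $e_j\p$ on $[s_j,s'_{j+1}]$. The score does not decrease, and we obtain a skeleton.

Now consider any skeleton. Statement i) holds because such a pair could be added. The point $t_j$ maximizes $e_j\p$ on $[t_{j-1},t_{j+1}]$, since otherwise moving it would raise the score. Moreover, by i), $\p$ cannot go beyond $x_1$ on $[-\infty,t_0]$, or beyond $x_{k-1}$ on $[t_k,+\infty]$. This proves ii).

Let $(s,s')$ be a large pair in $I_j$ with direction $-e_j$. If $s<t_{j-1}$, then $j=1$, and $(s,t_0)$ is large by ii), against i). In the same way we exclude $s'>t_j$. So we can replace $(t_{j-1},t_j)$ by the three pairs $(t_{j-1},s)$, $(s,s')$, $(s',t_j)$. This raises the score by $2\omega(\p(s),\p(s'))>0$, a contradiction.
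\end{proof}

\subsection{Constant penalties}

For the constant penalty $\kappa=\delta/2$ we speak of \emph{$\delta$-skeletons}, and write $T(\p,\delta)$ for $T_\kappa(\p)$. This is the truncated variation of $\p$. Let $u_j(\p)$ be the maximum of $\sum_i|\p(s_i')-\p(s_i)|$ over families of $j$ pairs, so that $u_0=0$. Then
\begin{equation}\label{legendre}
T(\p,\delta)=\max_{j\ge0}\,(u_j(\p)-j\delta),
\end{equation}
and the length of a $\delta$-skeleton is the least maximizing index. Skeletons exist exactly when $\delta<\max\p-\min\p$, and $T(\p,\delta)\to V_\p$ as $\delta\to0$.

\begin{lem}[\textbf{Rigidity Lemma}]\label{rigid}
Let $x$ be the vector of values of a $\delta$-skeleton of $\p$ of length $k$. Set
\[
A(z)=\sum_{j=1}^k e_j(z_j-z_{j-1}),\qquad \gamma=u_k(\p)-u_{k-1}(\p)-\delta.
\]
Then $\gamma>0$, and the maximum of $A$ on $\Sa_k(\p)$ is $A(x)=u_k(\p)$. Every $z\in\Sa_k(\p)$ with $A(x)-A(z)<\gamma$ satisfies $|x-z|_\infty\le A(x)-A(z)$.
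\end{lem}

\begin{proof}
The first two claims follow from (\ref{legendre}) and the minimality of $k$. Write $z_j=\theta\p(\tau_j)$, with $\theta=\pm1$ and $\tau_0\le\dots\le\tau_k$. Each of the $k$ terms of $A(z)$ is at least $A(z)-u_{k-1}(\p)>\delta$. Hence $(\tau_{j-1},\tau_j)$ is a large pair with direction $\theta e_j$.

By Lemma~\ref{structure}\,iii), this pair does not lie in a piece of the opposite direction. Therefore the open interval $(\tau_{j-1},\tau_j)$ meets the interior of a piece $I_{i(j)}$ with $e_{i(j)}=\theta e_j$. The sequence $i(1),\dots,i(k)$ is nondecreasing, and consecutive terms differ because the directions alternate. It follows that $i(j)=j$ and $\theta=1$.

Thus $\tau_j\in I_j\cup I_{j+1}$, and $e_j(x_j-z_j)\ge0$ for $0\le j\le k$ by Lemma~\ref{structure}\,ii). The number $A(x)-A(z)$ is the sum of these nonnegative numbers with weights $1,2,\dots,2,1$.
\end{proof}

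\begin{lem}\label{approx}
Let $x$ be the vector of values of a $\delta$-skeleton of $\p\in AS^0(\R)$. Then $\sigma(\p,P_x)\le\delta$. If $\p\in AS^1(\R)$, then also
\[
\sigma_V(\p,P_x)=V_\p-V_{P_x}\le V_\p-T(\p,\delta).
\]
\end{lem}

\begin{proof}
For $0\le j\le k$ and $t\in[t_{j-1},t_j]$ set $f(t)=e_j\max_{[t_{j-1},t]}e_j\p$, and set $f=x_k$ after $t_k$. By Lemma~\ref{structure}, $f$ runs through $x$ and $|\p-f|\le\delta$. Lemma~\ref{model} gives the first claim.

If $\p\in AS^1(\R)$, we can take $t_0,\dots,t_k$ finite. They are local extrema, so $\p'$ vanishes at them. Hence we can define $g\in AS^1(\R)$ by
\[
g'=c_je_j\max\{e_j\p',0\}\ \text{ on }[t_{j-1},t_j]\quad(0\le j\le k),\qquad g'=0\ \text{ after }t_k,
\]
choosing $c_j\in[0,1]$ so that $g(t_j)=x_j$. Then $g$ runs through $x$ and $|\p'-g'|=|\p'|-|g'|$. Lemma~\ref{model} yields $\sigma_V(\p,P_x)\le V_{\p-g}=V_\p-V_{P_x}$. The opposite inequality is the triangle inequality. Finally, $V_{P_x}\ge u_k(\p)\ge T(\p,\delta)$.
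\end{proof}

\section{Reconstruction from the standard RPI-norms}\label{rec}

The Rigidity Lemma says that a skeleton gives an exposed point of the set of samples. Such a point is a gradient of the support function, and so it can be computed from the standard norms. For $j\ge1$ we define $w^j\in\R^{j+1}$ by
\[
w^j\cdot z=\sum_{i=1}^j(-1)^i(z_i-z_{i-1}).
\]
Thus $w^1=(1,-1)$, $w^2=(1,-2,1)$, $w^3=(1,-2,2,-1)$, and $\|\p\|_{w^1}=\max\p-\min\p$.

\begin{thm}[\textbf{Reconstruction Theorem}]\label{RT}
Let $\p\in AS^0(\R)$ and $0<\delta<\|\p\|_{w^1}$. The sequence $\|\p\|_{w^j}-j\delta$ has a maximum; let $k\ge1$ be the least index attaining it. Then $m\mapsto\|\p\|_m$ is differentiable at $w^k$. Let $y$ be its gradient there, and set $\widehat\p_\delta=P_y$. The following statements hold:
\begin{enumerate}
\item $\sigma^\pm(\p,\widehat\p_\delta)\le\delta$;
\item if $\p\in AS^1(\R)$, then $\sigma_V^\pm(\p,\widehat\p_\delta)=V_\p-V_{\widehat\p_\delta}$, and this tends to $0$ with $\delta$;
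\item if $\p\in AS^1(\R)$, then $\|\p\|=\lim_{\delta\to0}\|\widehat\p_\delta\|$ for every RPI-norm.
\end{enumerate}
\end{thm}

\begin{proof}
Take a $\delta$-skeleton, with values $x$. We have $\|\p\|_{w^j}\le u_j(\p)$, with equality when $j$ is the length of the skeleton. By (\ref{legendre}), $k$ exists and equals this length. Since $w^k\cdot z=e_0A(z)$, Lemma~\ref{rigid} shows that $e_0x$ is the only maximum point of $w^k\cdot z$ on $\Sa_k(\p)$. The support function of a compact set is differentiable wherever the maximum point is unique, and its gradient is that point (cf.~\cite[Corollary 23.5.3 and Theorem 25.1]{Ro}). Hence $\widehat\p_\delta=e_0P_x$. Statements 1 and 2 follow from Lemma~\ref{approx}, and statement 3 follows from statement 2 and (F1).
\end{proof}

\begin{cor}\label{unique}
Two functions $\p,\chi\in AS^0(\R)$ have the same standard RPI-norms if and only if $\sigma^\pm(\p,\chi)=0$. If they belong to $AS^1(\R)$, this is also equivalent to $\sigma^\pm_V(\p,\chi)=0$, and to the equality of all their RPI-norms.
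\end{cor}

\begin{proof}
If the standard norms agree, then either both functions vanish or $\widehat\p_\delta=\widehat\chi_\delta$ for all small $\delta$. Letting $\delta\to0$ gives $\sigma^\pm=0$, and $\sigma_V^\pm=0$ in the $C^1$ case. The other implications follow from $d\le\sigma^\pm$ and (F1).
\end{proof}

\begin{rem}
If $\p$ is piecewise monotone and $\delta$ is small, the skeleton records every change of direction, and $V_{\widehat\p_\delta}=V_\p$. So the conclusions of \cite[Theorem 5.8]{FL} are a special case of Theorem~\ref{RT}.
\end{rem}

\section{Stability of the reconstruction}\label{stab}

We now assume only that $d(\p,\chi)$ is small. First we find a threshold at which the two skeletons have the same length. Then, to compare their $i$-th values, we look for a single sample of $\chi$ that is almost optimal for two penalties at once. A constant penalty forces its $i$-th entry to be close to the value of the skeleton of $\chi$. A penalty with a corner forces the same entry to be close to the value of the skeleton of $\p$.

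\subsection{An estimate for continuous functions}

\begin{prop}\label{general}
Let $\p,\chi\in AS^0(\R)$ satisfy $|\p|,|\chi|\le H$, and set $d=d(\p,\chi)$. Let $\delta>0$, and let $n\ge1$ be an integer such that neither function admits a family of more than $n$ pairs with increments exceeding $\delta/2$ in absolute value. If $44n^2d<\delta$, then
\[
\sigma^\pm(\p,\chi)\le4\delta+\frac{88\,nHd}{\delta}.
\]
\end{prop}

\begin{proof}
Let $\kappa$ be an even concave penalty with $\kappa\ge\delta/4$ on $[-H,H]$. A $\kappa$-skeleton of either function has length $r\le n$. The function
\[
\Omega(z)=\sum_{j=1}^r\omega(z_{j-1},z_j)
\]
is even, convex and $3n$-Lipschitz, and on the samples of a function it is at most the value of $T_\kappa$. The Transfer Lemma therefore gives
\begin{equation}\label{compare}
|T_\kappa(\p)-T_\kappa(\chi)|\le3nd.
\end{equation}

\medskip
\textbf{PART 1: the choice of the threshold.}
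Set $\gamma_0=\delta/(4n)$, so that $11nd<\gamma_0$. On $[\delta,2\delta]$ the function $T(\chi,\cdot)$ is the maximum of the $n+1$ affine functions in (\ref{legendre}) with $j\le n$. Hence it is affine on some interval $[\rho-\gamma_0,\rho+\gamma_0]\subseteq[\delta,2\delta]$, with slope $-k$, where $0\le k\le n$. In particular, $k$ is the only index maximizing $u_j(\chi)-j\rho$.

If $k'$ maximizes $u_j(\p)-j\rho$, then $T(\p,\rho\pm\gamma_0)\ge T(\p,\rho)\mp k'\gamma_0$. By (\ref{compare}), $|k-k'|\gamma_0\le6nd<\gamma_0$, so $k'=k$. If $k=0$, both functions have oscillation at most $\rho$ and vanish at $-\infty$. Then $|\p-\chi|\le2\rho\le4\delta$ and we are done.

Assume $k\ge1$; note that then $2H>\rho\ge\delta$. Let $t_0<\dots<t_k$ be a $\rho$-skeleton of $\p$, with values $x$, and let $y$ be the vector of values of a $\rho$-skeleton of $\chi$. Replacing $\chi$ by $-\chi$ if necessary, we may assume that the two skeletons have the same directions $e_j$, and hence the same linear form $A$. Since their lengths agree, (\ref{compare}) gives
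\begin{equation}\label{AA}
|A(x)-A(y)|\le3nd.
\end{equation}
The index $k$ still maximizes $u_j(\chi)-j(\rho+\gamma_0)$, and so
\begin{equation}\label{gap}
u_k(\chi)-u_{k-1}(\chi)-\rho\ge\gamma_0.
\end{equation}

\medskip
\textbf{PART 2: a penalty with a corner.}
Fix $i\in\{0,\dots,k\}$ and set
\[
\lambda=\frac{\delta}{8H}<\frac14,\qquad \kappa(a)=\frac\delta2-\lambda|a-x_i|-\lambda|a+x_i|.
\]
This is an even concave penalty, with $\delta/4\le\kappa\le\delta/2$ on $[-H,H]$. Every pair whose increment exceeds $\rho$ in absolute value is large for $\kappa$. In particular, $\p$ has a $\kappa$-skeleton $t'_0<\dots<t'_r$. We claim that $t_i$ may be assumed to be one of its points.

Let $I'$ be a piece of the $\kappa$-skeleton containing $t_i$. By Lemma~\ref{structure}\,ii), the maximum of $e_i\p$ on $I'$ is attained at some $t'_l\in I'$. So $e_i\p(t'_l)\ge e_ix_i$. If $t'_l>t_{i+1}$, then $i<k$, and $(t_i,t_{i+1})$ and $(t_{i+1},t'_l)$ are large pairs of opposite directions in $I'$. This contradicts Lemma~\ref{structure}\,iii). In the same way we exclude $t'_l<t_{i-1}$. Hence $t'_l\in[t_{i-1},t_{i+1}]$, where $e_i\p\le e_ix_i$. It follows that $\p(t'_l)=x_i$. Replacing $t_i$ by $t'_l$ gives a $\rho$-skeleton with the same values, and the claim is proved.

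\medskip
\textbf{PART 3: transferring both skeletons at once.}
Let $\Omega$ be the function associated with this $\kappa$ and $r$. One of its summands is $\lambda|z'_l-x_i|$. Hence
\[
\Omega_0(z')=\Omega(z')-\lambda|z'_l-x_i|
\]
is still convex and $3n$-Lipschitz. At the values of the $\kappa$-skeleton it equals $T_\kappa(\p)$.

List the points of the two skeletons of $\p$, without repetitions, as $\tau_0<\dots<\tau_p$. For $v\in\R^{p+1}$ let $z$ and $z'$ be the subvectors corresponding to $(t_j)$ and $(t'_j)$, so that $z'_l=z_i$. We apply the Transfer Lemma to the convex $5n$-Lipschitz function $v\mapsto A(z)+\Omega_0(z')$ and to the sample $(\p(\tau_j))$. Using (\ref{compare}) and (\ref{AA}), we obtain $v\in\Sa_p(\chi)$ with
\[
A(z)+\Omega_0(z')\ge A(x)+T_\kappa(\p)-5nd\ge A(y)+T_\kappa(\chi)-11nd.
\]
On the other hand, $\Omega_0(z')\le T_\kappa(\chi)-\lambda|z_i-x_i|$. Therefore
\[
\big(A(y)-A(z)\big)+\lambda|z_i-x_i|\le11nd<\gamma_0.
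\]
By (\ref{gap}), the Rigidity Lemma applies to $\chi$ and $z$, and gives $|y_i-z_i|\le A(y)-A(z)$. Since $\lambda<1$, we get $\lambda|x_i-y_i|\le11nd$.

The index $i$ was arbitrary, so $\max|P_x-P_y|=|x-y|_\infty\le88nHd/\delta$. By Lemma~\ref{approx}, both $\sigma(\p,P_x)$ and $\sigma(\chi,P_y)$ are at most $\rho\le2\delta$. The statement follows.
\end{proof}

\subsection{The optimal modulus of continuity}

The next example has one isolated oscillation between two distant groups of oscillations. The standard norms hardly detect a change in its height.

\begin{lem}\label{example}
For every $n\ge1$ there are piecewise monotone $\p,\chi\in C^1_c(\R)$ with
\[
V_\p=V_\chi=8n+2,\qquad d(\p,\chi)\le n^{-2},\qquad \sigma^\pm(\p,\chi)\ge\tfrac12.
\]
\end{lem}

\begin{proof}
For $a\in\{n,n+1\}$ consider the vector
\[
X_a=\big(0,\ \underbrace{1,0,\dots,1,0}_{n\text{ lower blocks}},\ a+1,a,\ \underbrace{2n+1,2n,\dots,2n+1,2n}_{n\text{ upper blocks}},\ 0\big),
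\]
where each block has two entries. Set $\p=P_{X_n}$ and $\chi=P_{X_{n+1}}$. Both have total variation $8n+2$. The function $\p$ takes the values $n+1,n,2n+1$ in this order. The set $\{\chi>n+\frac12\}$ is an interval, and $-\chi\le0$. Hence $\sigma^\pm(\p,\chi)\ge\frac12$.

Call $Y$ a \emph{sublist} of $X$ if it is obtained by deleting and repeating entries. If both begin with $0$, then $\|P_Y\|_m\le\|P_X\|_m$. Indeed, $P_Y$ has the same samples as the piecewise affine interpolation of $Y$. For that function the maximum in (\ref{std}) is attained with all points at the nodes, because the ordered points lying in one affine piece range over a simplex.

For $1\le i\le n$, let $Y_i$ be obtained from $X_n$ by replacing the middle block by $(2n+1,2n)$ and the $i$-th upper block by $(2n,2n)$. This is a sublist of $X_n$. The convex combination
\[
\Big(1-\frac1n\Big)X_n+\frac1{n^2}\sum_{i=1}^nY_i
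\]
has the same middle block as $X_{n+1}$, and differs from $X_{n+1}$ by at most $n^{-2}$ in every entry. Hence $\|\chi\|_m\le\|\p\|_m+n^{-2}|m|_1$.

Conversely, let $Z_i$ be obtained from $X_{n+1}$ by replacing the middle block by $(1,0)$ and the $i$-th lower block by $(0,0)$. This is a sublist of $X_{n+1}$, and
\[
\frac n{n+1}X_{n+1}+\frac1{n(n+1)}\sum_{i=1}^nZ_i
\]
differs from $X_n$ by less than $n^{-2}$ in every entry. Hence $\|\p\|_m\le\|\chi\|_m+n^{-2}|m|_1$.
\end{proof}

We can now prove our main result.

\begin{thm}[\textbf{Stability Theorem}]\label{ST}
Let $V>0$.
\begin{enumerate}
\item If $\p,\chi\in AS^0(\R)$ have total variation at most $V$, then
\[
d(\p,\chi)\le\sigma^\pm(\p,\chi)\le30\,V^{2/3}\,d(\p,\chi)^{1/3}.
\]
\item For every $0<\eta\le V$ there are piecewise monotone $\p,\chi\in C^1_c(\R)$ with total variation $V$, such that $d(\p,\chi)\le\eta$ and $\sigma^\pm(\p,\chi)\ge\frac1{40}V^{2/3}\eta^{1/3}$.
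\end{enumerate}
\end{thm}

\begin{proof}
For the upper bound we may assume $d=d(\p,\chi)>0$, by Corollary~\ref{unique}. Set $\delta=6(V^2d)^{1/3}$. If $\delta>2V$, it suffices to note that $|\p-\chi|\le2V$. Otherwise we apply Proposition~\ref{general} with $H=V$ and $n=\lfloor2V/\delta\rfloor$. This is allowed because $44n^2d\le176V^2d/\delta^2<\delta$. We obtain
\[
\sigma^\pm(\p,\chi)\le4\delta+\frac{176V^2d}{\delta^2}<5\delta=30(V^2d)^{1/3}.
\]

For statement 2 take $n=\lceil(V/\eta)^{1/3}\rceil\le2(V/\eta)^{1/3}$, and multiply the functions of Lemma~\ref{example} by $V/(8n+2)$. Then $d\le V/n^3\le\eta$ and $\sigma^\pm\ge V/(20n)$.
\end{proof}

\section{RPI-norms as suprema of standard RPI-norms}\label{dual}

Theorem~\ref{RT} computes an arbitrary RPI-norm by first reconstructing the function. In this section we express the norm directly through linear combinations of values. The only ingredient missing from (\ref{std}) is a weight fixed at $+\infty$. For $m\in\R^{k+1}$ and $\mu\in\R$ we consider the invariant seminorm
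\[
\|\p\|_{m;\mu}=\max_{t_0\le\dots\le t_k}\Big|\sum_{j=0}^km_j\p(t_j)+\mu\,\p(+\infty)\Big|.
\]
The next proof uses the device, taken from \cite[Section 4]{FL}, of concentrating the variation of a function near finitely many points.

\begin{lem}\label{pinned}
Every RPI-norm is the supremum of the seminorms $\|\cdot\|_{m;\mu}$ that it dominates.
\end{lem}

\begin{proof}
Fix $\p\in AS^1(\R)$. By the Hahn--Banach theorem there is a linear functional $\ell$ with $|\ell|\le\|\cdot\|$ and $\ell(\p)=\|\p\|$. By (F1) and the duality between $L^1$ and $L^\infty$, there is $w\in L^\infty(\R)$ with $\ell(\chi)=\int w\chi'$ for all $\chi\in AS^1(\R)$.

Let $p_1<\dots<p_k$ be Lebesgue points of $w$. We claim that
\begin{equation}\label{leb}
\Big|\sum_{j=1}^kw(p_j)\big(\chi(t_j)-\chi(t_{j-1})\big)\Big|\le\|\chi\|
\end{equation}
for all $\chi\in AS^1(\R)$ and $-\infty=t_0\le t_1\le\dots\le t_k=+\infty$. By continuity we may assume instead that $t_0<\dots<t_k$ are finite and that $\chi'$ is supported in $[t_0,t_k]$. For small $\alpha,\eps>0$, choose $h\in D^1_+(\R)$ mapping each $[p_j-\eps,p_j+\eps]$ affinely onto $Q_j=[t_{j-1}+\alpha,t_j-\alpha]$. Then
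\[
\Big|\ell(\chi\circ h)-\sum_jw(p_j)\int_{Q_j}\chi'\Big|\le\frac C\eps\sum_j\int_{p_j-\eps}^{p_j+\eps}|w-w(p_j)|+\|w\|_{L^\infty}\int_{\R\setminus\bigcup Q_j}|\chi'|,
\]
with $C$ independent of $\alpha$ and $\eps$. The right-hand side tends to $0$ with $\alpha$ and $\eps$, while $|\ell(\chi\circ h)|\le\|\chi\|$. This proves (\ref{leb}). After summation by parts, it says that $\|\cdot\|$ dominates the seminorm with weights $w(p_j)-w(p_{j+1})$, $1\le j<k$, and $\mu=w(p_k)$.

Now divide an interval containing the support of $\p'$ into $k$ equal parts. Let $\Delta_j$ be the increment of $\p$ on the $j$-th part, and $\bar w_j$ the mean of $w$ there. In the interior of that part choose a Lebesgue point $p_j$ with $w(p_j)\Delta_j\ge\bar w_j\Delta_j$. The corresponding seminorm of $\p$ is at least $\sum_j\bar w_j\Delta_j$. Since $\p'$ is uniformly continuous, this sum tends to $\int w\p'=\|\p\|$ as $k\to\infty$.
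\end{proof}

\begin{thm}[\textbf{Supremum Theorem}]\label{DT}
Let $\|\cdot\|$ be an RPI-norm.
\begin{enumerate}
\item On $C^1_c(\R)$ it coincides with a supremum of standard RPI-norms.
\item It is such a supremum on all of $AS^1(\R)$ if and only if
\begin{equation}\label{mono}
\|\chi_1\|\le\|\chi_1+\chi_2\|
\end{equation}
whenever $\chi_1,\chi_2\in AS^1(\R)$ and, for some $\tau$, $\chi_1$ is constant on $[\tau,+\infty)$ and $\chi_2$ vanishes on $(-\infty,\tau]$.
\end{enumerate}
\end{thm}

\begin{proof}
Statement 1 follows from Lemma~\ref{pinned}, because $\|\cdot\|_{m;\mu}=\|\cdot\|_m$ on $C^1_c(\R)$.

In the situation of statement 2 we have $\chi_1(t)=(\chi_1+\chi_2)(\min\{t,\tau\})$. By (F2), all standard norms satisfy (\ref{mono}), and so do their suprema.

Conversely, assume (\ref{mono}), and suppose that $\|\cdot\|_{m;\mu}\le\|\cdot\|$. Let $m'=(m_0,\dots,m_k,\mu)$. Clearly $\|\cdot\|_{m;\mu}\le\|\cdot\|_{m'}$, so by Lemma~\ref{pinned} it suffices to show that $\|\cdot\|_{m'}\le\|\cdot\|$. Take $\chi\in AS^1(\R)$ and real numbers $t_0\le\dots\le t_k\le\tau$. Let $\chi_1,\chi_2\in AS^1(\R)$ have as derivatives the parts of $\chi'(t)\min\{1,|t-\tau|/\eps\}$ to the left and to the right of $\tau$, respectively. Then
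\[
\Big|\sum_jm_j\chi_1(t_j)+\mu\chi_1(+\infty)\Big|\le\|\chi_1\|\le\|\chi_1+\chi_2\|.
\]
Letting $\eps\to0$ and using (F1), we get $|\sum_jm_j\chi(t_j)+\mu\chi(\tau)|\le\|\chi\|$.
\end{proof}

\begin{rem}
By statement 1, if $\p,\chi\in C^1_c(\R)$ and $\|\p\|\le\|\chi\|$ holds for all standard norms, then it holds for all RPI-norms. The norm $\max|\p|+|\p(+\infty)|$ of \cite[Remark 3.7]{FL} violates (\ref{mono}) for $\chi_1(t)=S(t)$ and $\chi_2(t)=-S(t-2)$. This recovers the negative answer of \cite{Ba}.
\end{rem}

\section{RPI-norms on other manifolds}\label{man}

\subsection{The circle}

For a continuous function $\p$ on the oriented circle, let $\Sa_j^\circ(\p)$ be the set of vectors $\pm(\p(\tau_1),\dots,\p(\tau_j))$, where the points are in cyclic order and may coincide. We call the values of the support functions of these sets the \emph{standard norms} of $\p$. We define $\sigma^\pm$ by means of orientation-preserving diffeomorphisms.

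\begin{thm}\label{circle}
Two continuous functions $\p,\chi$ on the circle have the same standard norms if and only if $\sigma^\pm(\p,\chi)=0$.
\end{thm}

\begin{proof}
The condition is clearly sufficient. Assume that the norms agree. The case of constant functions is immediate, so we take $0<\delta<\max\p-\min\p=\max\chi-\min\chi$. Cut the circle at a maximum point $p$ of $\p$, and regard $\p$ as a function on $\Rb$. By Lemma~\ref{structure}\,i) and ii), a $\delta$-skeleton has $x_0=x_k=\max\p$. Hence $k$ is even, and we can take $t_0=-\infty$, $t_k=+\infty$.

For even $j\ge2$, let $a_j$ be the maximum of $A_j(z)=2\sum_{i=1}^j(-1)^iz_i$ on $\Sa_j^\circ(\p)$. Given a sample $z$, the point $p$ lies between two cyclically consecutive sample points. At one of them the value of $\p$ enters $A_j(z)$ with a positive coefficient. Moving that point to $p$ either raises $A_j$ or leaves $z$ unchanged. After the move, $A_j$ is an alternating sum of $j$ consecutive increments of $\p$ from $-\infty$ to $+\infty$.

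It follows that $a_j\le u_j(\p)$, with equality for $j=k$. So $k$ is the least even index maximizing $a_j-j\delta$, and it is the same for $\chi$. It also follows, by the Rigidity Lemma, that every maximum point of $A_k$ on $\Sa_k^\circ(\p)$ is a cyclic shift of $\pm(x_1,\dots,x_k)$.

The sets $\Sa_k^\circ(\p)$ and $\Sa_k^\circ(\chi)$ have the same convex hull. The form $A_k$ attains its maximum at an extreme point of this hull, and that point belongs to both sets. Hence the two skeletons have the same values up to sign and cyclic shift. As in Lemma~\ref{approx}, each function is uniformly within $\delta$ of one that passes monotonically through these values. The argument of Lemma~\ref{model} then gives $\sigma^\pm(\p,\chi)\le2\delta$, and $\delta$ is arbitrary.
\end{proof}

\subsection{Dimension at least two}

Let $\M$ be $\R^n$ or a closed connected smooth $n$-manifold, with $n\ge2$, and let $1\le r\le\infty$. Let $G$ be the group of $C^r$-diffeomorphisms joined to the identity by a compactly supported isotopy. We consider $G$-invariant seminorms on $C^r_c(\M)$, and we assume no continuity.

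A \emph{box} is a product of compact intervals in some chart. We shall use the disc theorem in the following form (cf.~\cite[Chapter 8, Section 3]{Hi}). Suppose that finitely many disjoint boxes are smoothly embedded in $\M$, with disjoint images, and preserving orientation if $\M$ is orientable. Then these embeddings are the restrictions of a single element of $G$. The case of several boxes follows from the case of one by induction, since removing disjoint boxes does not disconnect $\M$ when $n\ge2$.

For $C^\infty$-continuous norms invariant under the much smaller group of Hamiltonian diffeomorphisms, the analogue of the next lemma is a theorem of Buhovsky and Ostrover \cite{BO}; see also \cite{Le}. The reduction to functions with one bounded partial derivative is an idea from \cite[Section 3]{BO}.

\begin{lem}[\textbf{Bounding Lemma for $n\ge2$}]\label{boundhigh}
Every $G$-invariant seminorm on $C^r_c(\M)$ satisfies $\|\p\|\le C\max|\p|$ for some constant $C$.
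\end{lem}

\begin{proof}
Fix a box $Q=[0,1]^n$ and a function $g\in C^\infty_c(\M)$ equal to $x_1$ on $Q$. Let $u\in C^r_c(\M)$ be supported in the interior of $Q$, with $|\partial_1u|<1$. The maps $h_s(x)=(x_1+su(x),x_2,\dots,x_n)$, $0\le s\le1$, extended by the identity, form an isotopy, and $u=g\circ h_1-g$. So $\|u\|\le2\|g\|$. By homogeneity,
\begin{equation}\label{partial}
\|u\|\le2\|g\|\max|\partial_1u|
\end{equation}
for every $u$ supported in the interior of $Q$.

Now let $\p$ be supported in the interior of any box $B$, which we identify with $[0,1]^n$. Choose a smooth $\zeta:\R\to[0,1]$, supported in $[-\frac23,\frac23]$, with $\sum_{j\in\mathbb Z}\zeta(t-j)=1$. For a positive integer $L$ and $0\le j\le L$, the function $\p_j=\zeta(Lx_1-j)\p$ is supported in the interior of the box $B_j=B\cap\{|Lx_1-j|\le\frac34\}$.

The boxes $B_j$ with $j$ even are disjoint. By the disc theorem, some $h\in G$ maps them onto disjoint boxes $[0,1]\times B_j'\subset Q$, through affine maps with diagonal linear parts. We choose the signs of the diagonal entries to meet the orientation condition. Each $B_j$ has width at most $\frac3{2L}$ in the first direction, and hence
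\[
\Big|\partial_1\sum_{j\text{ even}}\p_j\circ h^{-1}\Big|\le\frac3{2L}\big(L\max|\zeta'|\max|\p|+\max|\partial_1\p|\big).
\]
We treat the odd indices in the same way. Applying (\ref{partial}) and letting $L\to\infty$, we get $\|\p\|\le6\|g\|\max|\zeta'|\max|\p|$. This proves the lemma for $\R^n$. For a closed manifold we conclude by a finite partition of unity.
\end{proof}

\begin{thm}\label{high}
For every $G$-invariant seminorm on $C^r_c(\M)$ there is a set $K\subset[0,+\infty)^2$ such that
\[
\|\p\|=\sup_{(a,b)\in K}\ \max_{p,q\in\M}|a\,\p(p)-b\,\p(q)|.
\]
In particular, $\|\p\|$ depends only on $\min\p$ and $\max\p$.
\end{thm}

\begin{proof}
By Lemma~\ref{boundhigh} and the theorems of Hahn--Banach and Riesz, $\|\p\|$ is the supremum of $|\int\p\,d\nu|$ over the finite signed measures $\nu$ whose integration functional is dominated by the seminorm. This set of measures is $G$-invariant. So it suffices to show that, for $a=\nu^+(\M)$ and $b=\nu^-(\M)$,
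\[
\sup_{h\in G}\Big|\int\p\circ h\,d\nu\Big|=\max_{p,q}|a\,\p(p)-b\,\p(q)|.
\]
The inequality $\le$ holds because the integral lies between $a\min\p-b\max\p$ and $a\max\p-b\min\p$.

For the converse, fix $p,q$ and $\eps>0$. Choose disjoint compact sets $F^\pm$ with $\nu^\pm(\M\setminus F^\pm)<\eps$. There are finitely many disjoint boxes, none meeting both $F^+$ and $F^-$, that carry all but $\eps$ of $|\nu|$. To find them, work successively in finitely many charts, away from the boxes already chosen, and slightly shrink the cells of a fine grid whose walls are $|\nu|$-null.

By the disc theorem, some $h\in G$ sends the boxes meeting $F^+$ into $\{|\p-\p(p)|<\eps\}$, and those meeting $F^-$ into $\{|\p-\p(q)|<\eps\}$. These two collections carry all but $2\eps$ of $\nu^+$ and of $\nu^-$, respectively. Hence $\int\p\circ h\,d\nu$ tends to $a\p(p)-b\p(q)$ as $\eps\to0$.
\end{proof}

\section{Open problems and conclusions}\label{OP}

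On the line and on the circle, the standard RPI-norms are a complete invariant of continuous functions, up to sign and vanishing natural pseudo-distance. On the line we have found the order of the modulus of continuity of the reconstruction for functions of bounded variation. In higher dimensions no RPI-norm carries information beyond the range of the function.

Some quantitative questions remain open. We have not tried to optimize the constants in Theorem~\ref{ST}. Proposition~\ref{general} applies to all continuous functions, but we do not claim that it is optimal on classes of unbounded variation, such as H\"older balls. We also do not know whether the factor $V^{2/3}$ in Theorem~\ref{ST} can be refined to $(VH)^{1/3}$ for functions bounded by a constant $H$ much smaller than $V$. Finally, we have not determined the modulus of continuity on the circle.

\begin{thebibliography}{99}

\bibitem{Ba} S. Baggio, \emph{Which RPI-norms are the supremum of standard RPI-norms?}, preprint, AMS Acta 2423, Universit\`a di Bologna, 2008.

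\bibitem{BO} L. Buhovsky and Y. Ostrover, \emph{On the uniqueness of Hofer's geometry}, Geom. Funct. Anal. \textbf{21} (2011); arXiv:1008.0661.

\bibitem{DET} J. Diehl, K. Ebrahimi-Fard and N. Tapia, \emph{Tropical time series, iterated-sums signatures and quasisymmetric functions}, arXiv:2009.08443.

\bibitem{DF} P. Donatini and P. Frosini, \emph{Natural pseudodistances between closed manifolds}, Forum Math. \textbf{16} (2004), 695--715.

\bibitem{DKS} A. Driemel, A. Krivo\v{s}ija and C. Sohler, \emph{Clustering time series under the Fr\'echet distance}, Proc. SODA 2016; arXiv:1512.04349.

\bibitem{Du} A. Dunlap, \emph{Expected regularized total variation of Brownian motion}, arXiv:1511.03633.

\bibitem{FL} P. Frosini and C. Landi, \emph{Reparametrization invariant norms}, Trans. Amer. Math. Soc. \textbf{361} (2009), 407--452. Statements are numbered as in arXiv:math/0702094.

\bibitem{FL2} P. Frosini and C. Landi, \emph{Uniqueness of models in persistent homology: the case of curves}, Inverse Problems \textbf{27} (2011), 124005.

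\bibitem{Hi} M. W. Hirsch, \emph{Differential Topology}, Graduate Texts in Mathematics 33, Springer, 1976.

\bibitem{Le} L. Lempert, \emph{On the adjoint action of the group of symplectic diffeomorphisms}, arXiv:2009.06729.

\bibitem{Lo} R. M. {\L}ochowski, \emph{On pathwise uniform approximation of processes with c\`adl\`ag trajectories by processes with minimal total variation}, arXiv:1106.3199.

\bibitem{Ro} R. T. Rockafellar, \emph{Convex Analysis}, Princeton University Press, 1970.

\end{thebibliography}

\end{document}
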